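\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\calL}{\mathcal{L}}
\renewcommand{\phi}{\varphi}

\title{A short proof of the $n^{1/3}$ correction for the maximal displacement of a time-inhomogeneous branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the maximal displacement of a branching random walk whose reproduction law changes on the time scale $n$. A theorem of Mallein gives the expansion $M_n = nv^*+l^*n^{1/3}+o(n^{1/3})$, with tail estimates at scale $n^{1/3}$. We give a short, self-contained proof. The tail of $M_n$ solves a one-step recursion, and we compare it by induction with two explicit functions built from $\Ai(z)\pm\delta z$. No Brownian approximation or spectral theory is needed, and two Riemann-integrability hypotheses are removed. We also show that the bound on lower deviations in the original statement is false without a condition on the left tail of the reproduction law. We prove it under such a condition, which is necessary when the environment is constant.
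\end{abstract}

\section{Introduction}

In a \emph{time-inhomogeneous branching random walk}, a single ancestor sits at the origin of $\R$, and each generation is obtained from the previous one by replacing every individual with a cloud of children. Seen from their parents, these clouds are independent point processes whose law depends on the generation. We study the position $M_n$ of the rightmost individual of generation $n$.

If the law never changes, $M_n$ grows linearly, by the work of Hammersley \cite{Ham74}, Kingman \cite{Kin75} and Biggins \cite{Big76}. The next term is logarithmic \cite{ABR09,HuS09}, and what remains converges in law \cite{Aid13}.

Fang and Zeitouni \cite{FaZ11} let the law change once, at time $n/2$, and found that the order of the two environments affects both terms. For branching Brownian motion with smoothly decreasing variance, they showed in \cite{FaZ12} that the correction is of order $n^{1/3}$. Nolen, Roquejoffre and Ryzhik \cite{NRR15} identified its coefficient, and Maillard and Zeitouni \cite{MaZ16} obtained the following logarithmic term as well.

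Mallein \cite[Theorem 1.3]{Mal15} computed the $n^{1/3}$ term for general point processes, with no monotonicity assumption. His proof is the only one we know in this generality. It analyses Brownian motion in a linear potential, on a half-line and on an interval, and transfers the results to random walks by Sakhanenko's coupling. It then solves a differential equation for a barrier and computes two moments of the number of individuals below that barrier. The optimal path is described through Lagrange multipliers in Banach spaces.

In this article, the random walk and moment estimates are replaced by one Taylor expansion and two backward inductions, each step of which involves a single generation. The facts we need about the optimal path follow from an exchange argument. No result of \cite{Mal15} is used. One assertion of the original theorem needs a correction, which is explained in Section~\ref{subsec:main}.

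The method has clear precedents. Comparison with solutions of a linearised equation is standard for the Fisher--KPP equation, and it is the approach of \cite{NRR15}. B\'erard and Gou\'er\'e \cite{BeG11} applied sub- and supersolutions to the recursion of a killed, time-homogeneous branching random walk. Elvey Price, Fang and Wallner \cite{EFW21} bounded linear recurrences by induction, using perturbed Airy functions. The optimization problem and the exponential tilt along its solution are taken from \cite{Mal15}, as is the idea of obtaining concentration from the early growth of the population. Our contribution is a pair of test functions for which the comparison works directly, for general point processes and a merely Lipschitz tilt.

\paragraph*{Notation}
We write $N=n^{1/3}$, $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. The positive constants $c,C$ and the symbols $O(\cdot)$, $o(\cdot)$ may depend on the environment and on parameters fixed before $n\to\infty$. They are uniform in the generation $k$ and in the space variables.

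\subsection{Branching random walk notation}

Let $(\calL_t,t\in[0,1])$ be laws of point processes on $\R$ having a largest point and no accumulation point, and let $L_t$ have law $\calL_t$. In the process of length $n$, the children of an individual of generation $k<n$ are displaced from it by an independent copy of $L_{(k+1)/n}$. An individual $u$ has generation $|u|$ and position $V(u)$, and $M_n=\max_{|u|=n}V(u)$. We assume that, for some $p\in\R$,
\begin{equation}\label{eqn:breeding}
 \P(L_t=\emptyset)=0 \text{ for all } t, \qquad \rho:=\inf_{t\in[0,1]}\P\big(\#\{\ell\in L_t:\ell\ge p\}\ge 2\big)>0.
\end{equation}
Set $\kappa_t(\theta)=\log\E\sum_{\ell\in L_t}e^{\theta\ell}$ for $\theta\ge0$, and $\kappa_t^*(a)=\sup_{\theta>0}[\theta a-\kappa_t(\theta)]$. Let $D\subset[0,1]\times[0,\infty)$ and $D^*\subset[0,1]\times\R$ be the sets where $\kappa<\infty$ and $\kappa^*<\infty$. We assume that
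\begin{equation}\label{eqn:regularity}
 D, D^* \text{ are non-empty and relatively open},\quad \kappa\in\mathcal C^{1,2}(D),\quad \kappa^*,\ \partial_a\kappa^*\in\mathcal C(D^*).
\end{equation}

\subsection{The optimization problem}

A \emph{speed profile} is a c\`adl\`ag function $b$ on $[0,1]$ that is continuous at $1$. It is \emph{admissible} if $K^*(b)_t:=\int_0^t\kappa^*_s(b_s)\,ds\le0$ for all $t$. Let $v^*$ be the supremum of $\int_0^1b_s\,ds$ over admissible profiles. As in \cite[Section 1.3]{Mal15}, the hypotheses bear on a solution of this problem:
\begin{equation}\label{eqn:lipschitz}
 v^* \text{ is attained at an admissible profile } a, \text{ and } \theta_t:=\partial_a\kappa^*_t(a_t) \text{ is Lipschitz on } [0,1].
\end{equation}
We write $K=K^*(a)$, and $\dot\theta$ for the almost everywhere derivative of $\theta$. The next statement, most of which appears in \cite{Mal15}, contains all we need about $a$.

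\begin{proposition}\label{prop:path}
Under \eqref{eqn:breeding}, \eqref{eqn:regularity} and \eqref{eqn:lipschitz}, the following hold.
\begin{enumerate}
\item The function $\theta$ is positive, non-decreasing, and constant on every interval on which $K<0$. Moreover $K_1=0$.
\item We have $\kappa_t(\theta_t)+\kappa_t^*(a_t)=\theta_ta_t$. The map $t\mapsto\kappa_t(\theta_t)$ is Lipschitz, and $a$ is $\frac12$-H\"older.
\item The formula
\begin{equation}\label{eqn:tilt}
 \E\, g(X_t)=\E\sum_{\ell\in L_t}g(\ell)\,e^{\theta_t\ell-\kappa_t(\theta_t)}
\end{equation}
defines a random variable $X_t$ with mean $a_t$ and variance $\sigma_t^2:=\partial^2_\theta\kappa_t(\theta_t)>0$. Both $\sigma_t$ and the law of $X_t$ are continuous in $t$, and $\sup_t\E|X_t|^3<\infty$.
\end{enumerate}
\end{proposition}

\subsection{Asymptotics of the maximal displacement}\label{subsec:main}

The last standing assumption is
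\begin{equation}\label{eqn:moment}
 \sup_{t\in[0,1]}\E\Big[\Big(\sum_{\ell\in L_t}e^{\theta_t\ell}\Big)^2\Big]<\infty .
\end{equation}
Lower deviations of $M_n$ also depend on how far to the left the first few generations can fall. We consider two conditions, the second stronger than the first:
\begin{gather}
 \lim_{x\to\infty}\limsup_{t\to0}\P(\max L_t<-x)=0,\label{eqn:tight}\\
 \limsup_{t\to0}\E\big[e^{-\nu\max L_t}\big]<\infty\quad\text{for some }\nu>0.\label{eqn:left}
\end{gather}

\begin{theorem}[Maximal displacement]\label{thm:main}
Assume \eqref{eqn:breeding}, \eqref{eqn:regularity}, \eqref{eqn:lipschitz} and \eqref{eqn:moment}. Let $\alpha_1$ be the largest zero of the Airy function $\Ai$, and
\[
 l^*=\frac{\alpha_1}{2^{1/3}}\int_0^1\frac{(\dot\theta_s\sigma_s)^{2/3}}{\theta_s}\,ds.
\]
For every $l>0$,
\begin{equation}\label{eqn:tail}
 \lim_{n\to\infty}\frac1{n^{1/3}}\log\P\big(M_n\ge nv^*+(l^*+l)n^{1/3}\big)=-\theta_0l.
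\end{equation}
Under \eqref{eqn:tight}, $(M_n-nv^*)/n^{1/3}\to l^*$ in probability. Under \eqref{eqn:left}, for every $\epsilon>0$,
\begin{equation}\label{eqn:concentration}
 \limsup_{n\to\infty}\frac1{n^{1/3}}\log\P\big(|M_n-nv^*-l^*n^{1/3}|\ge\epsilon n^{1/3}\big)<0.
\end{equation}
\end{theorem}

Our four standing assumptions are weaker than those of \cite[Theorem 1.3]{Mal15}. There it is also required that $\kappa^*\in\mathcal C^{1,2}(D^*)$, that the set $\{K=0\}$ be Riemann-integrable, and that $\theta$ be absolutely continuous with a Riemann-integrable, hence bounded, derivative.

On the other hand, \eqref{eqn:concentration} is stated there without \eqref{eqn:left}, and in that form it is false.

\begin{proposition}\label{prop:necessary}
In a constant environment satisfying the four standing assumptions, \eqref{eqn:concentration} implies \eqref{eqn:left}. There is a constant environment that satisfies every hypothesis of \cite[Theorem 1.3]{Mal15} but not \eqref{eqn:left}.
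\end{proposition}

\begin{remark}
Exponential tails for $\max L_t$ are described in \cite[Section 1.1]{Mal15} as a consequence of the regularity assumptions, so \eqref{eqn:left} appears to be intended there. Those assumptions only give an exponential tail on the right. The left tail enters in the proof of \cite[Lemma 5.4]{Mal15}, where a coupling presumes that every individual has a child displaced by at least $p$. See \cite{ChH20} for the influence of the left tail on lower deviations in constant environments. The weaker condition \eqref{eqn:tight} is automatic when $\E\#L_0<\infty$, since \eqref{eqn:regularity} then bounds $\E\sum_{\ell\in L_t}\ell^2$ for small $t$.
\end{remark}

\subsection{Airy functions and test functions}

We use the following facts \cite[Section 10.4]{AbS64}. The function $\Ai$ solves $\Ai''(z)=z\Ai(z)$, and it tends to $0$ at $+\infty$ together with all its derivatives. It is positive on $(\alpha_1,\infty)$ and negative on $[\alpha_1-1,\alpha_1)$, with $\alpha_1\approx-2.338$. The proof rests on the observation that
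\begin{equation}\label{eqn:airy}
 \phi(z)=\Ai(z)\pm\delta z\qquad\text{satisfies}\qquad\phi''(z)=z\phi(z)\mp\delta z^2.
\end{equation}
The plus sign gives a supersolution, whose linear growth absorbs the Taylor errors. The minus sign gives a subsolution whose positive part is localised, and the term $\delta z^2$ absorbs the errors near its zeros.

Section~\ref{sec:step} computes the effect of one generation on a test function. Section~\ref{sec:comparison} deduces \eqref{eqn:tail}. Proposition~\ref{prop:path} is proved in Section~\ref{sec:path}, independently of the rest. Section~\ref{sec:max} completes the proof of Theorem~\ref{thm:main} and proves Proposition~\ref{prop:necessary}.

\section{One-step estimates}\label{sec:step}

Given a generation $k$, we write $t=k/n$ and $t'=(k+1)/n$. Positions are measured downwards from the curve
\[
 f_k=\int_0^{t}\Big(na_s+\alpha_1N\frac{\mu_s}{\theta_s}\Big)ds,\qquad\text{where }\mu_s=2^{-1/3}(\dot\theta_s\sigma_s)^{2/3}.
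\]
Thus $f_0=0$ and $f_n=nv^*+l^*N$. As $a$ is $\frac12$-H\"older, $d_k:=f_{k+1}-f_k=a_{t'}+O(n^{-1/2})$. If a parent is at $f_k-y$, its child with displacement $\ell$ is at $f_{k+1}-(y+d_k-\ell)$. This leads to the operator
\[
 T_kw(y)=\E\sum_{\ell\in L_{t'}}w(y+d_k-\ell).
\]

\subsection{A Taylor expansion}

Let $\alpha\in\R$, let $q$ be a positive Lipschitz function on $[0,1]$, and let $\phi$ be a smooth function on $\R$ with $\phi',\phi'',\phi'''$ bounded. Our test functions are
\[
 W_k(y)=G_k(y)\phi(z),\qquad\text{where}\quad G_k(y)=e^{nK_t-\theta_ty}\quad\text{and}\quad z=\alpha+\frac{q_ty}N .
\]
We also set
\[
 \lambda_k=\frac{\sigma_{t'}^2q_t^2}2,\qquad r_k=\frac{n(\theta_{t'}-\theta_t)}{q_t},\qquad \bar\mu_k=n\int_t^{t'}\mu_s\,ds,\qquad h_k(z)=\alpha_1\bar\mu_k+r_k(z-\alpha).
\]
The numbers $\lambda_k,r_k,\bar\mu_k$ are non-negative and bounded, and $\lambda_k\ge c$.

\begin{lemma}\label{lem:step}
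Uniformly in $k<n$ and $y\in\R$,
\[
 T_kW_{k+1}(y)=G_k(y)\,e^{-h_k(z)/N^2}\Big[\phi(z)+\frac{\lambda_k\phi''(z)+o(1)(1+|z|)}{N^2}\Big].
\]
\end{lemma}

\begin{proof}
Recall that $\theta_sa_s=\kappa_s^*(a_s)+\kappa_s(\theta_s)$, and that $\theta_s$ and $\kappa_s(\theta_s)$ are Lipschitz in $s$. Hence
\[
 \theta_{t'}d_k=n(K_{t'}-K_t)+\kappa_{t'}(\theta_{t'})+\alpha_1\bar\mu_k/N^2+O(1/n).
\]
Also $(\theta_{t'}-\theta_t)y=r_k(z-\alpha)/N^2$. Therefore
\begin{equation}\label{eqn:G}
 G_{k+1}(y+d_k-\ell)=G_k(y)\,e^{-h_k(z)/N^2+O(1/n)}\,e^{\theta_{t'}\ell-\kappa_{t'}(\theta_{t'})},
\end{equation}
where the error term does not depend on $y$ or $\ell$. By \eqref{eqn:tilt},
\[
 T_kW_{k+1}(y)=G_k(y)\,e^{-h_k(z)/N^2+O(1/n)}\;\E\,\phi\Big(z+\frac{(q_{t'}-q_t)y}{N}+\xi\Big),\qquad\xi=\frac{q_{t'}(d_k-X_{t'})}N.
\]
Since $\phi$ and $q$ are Lipschitz, deleting the term $(q_{t'}-q_t)y/N$ and the factor $e^{O(1/n)}$ changes the expectation by $O((1+|z|)/n)$. Finally,
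\[
 \E\,\xi=O(n^{-1/2}/N)=o(N^{-2}),\qquad\E\,\xi^2=(2\lambda_k+o(1))N^{-2},\qquad\E|\xi|^3=O(N^{-3}),
\]
so Taylor's formula gives $\E\,\phi(z+\xi)=\phi(z)+\lambda_k\phi''(z)/N^2+o(N^{-2})$.
\end{proof}

\subsection{Choice of the scale}

Suppose that $\alpha=\alpha_1$, $\phi=\Ai$ and $\lambda_k=r_k=\bar\mu_k$. Then $\lambda_k\phi''=h_k\phi$, and the terms of order $N^{-2}$ in Lemma~\ref{lem:step} cancel. We only need this cancellation approximately and on average over $k$, which leaves us free to prescribe $q_0$ and $q_1$. Let $C_0=2+\int_0^1\mu_s\,ds$.

\begin{lemma}\label{lem:scale}
Let $\epsilon\in(0,1)$, $\alpha=\alpha_1\pm\epsilon$ and $B>0$. There exist a positive Lipschitz function $q$, with any prescribed positive values $q_0$ and $q_1$, and numbers $\beta_k\ge\epsilon$, bounded uniformly in $k$ and $n$, such that
\begin{equation}\label{eqn:beta}
 \big|\lambda_k\zeta-h_k(z)-r_k(\zeta-z)\big|\le\beta_k-\epsilon\qquad\text{for all } z\in\R \text{ and } |\zeta|\le B,
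\end{equation}
and $N^{-2}\sum_{k<n}\beta_k\le C_0\epsilon N$ for all large $n$.
\end{lemma}

\begin{proof}
The expression in \eqref{eqn:beta} equals $(\lambda_k-r_k)\zeta+\alpha(r_k-\bar\mu_k)+(\alpha-\alpha_1)\bar\mu_k$. As $|\alpha|\le4$, \eqref{eqn:beta} holds with
\[
 \beta_k=(B+4)\big(|\lambda_k-\bar\mu_k|+|r_k-\bar\mu_k|\big)+\epsilon\bar\mu_k+\epsilon .
\]
Up to $o(1)$, $\lambda_k$ and $r_k$ are the averages of $\sigma^2q^2/2$ and $\dot\theta/q$ over $[t,t']$. Thus
\[
 \limsup_{n\to\infty}\frac1n\sum_{k<n}\beta_k\le(B+4)\mathcal E(q)+(C_0-1)\epsilon,\qquad
 \mathcal E(q):=\int_0^1\Big(\Big|\frac{\sigma_s^2q_s^2}2-\mu_s\Big|+\Big|\frac{\dot\theta_s}{q_s}-\mu_s\Big|\Big)ds,
\]
and it suffices to make $\mathcal E(q)$ arbitrarily small. The bounded function $Q=(2\dot\theta/\sigma^2)^{1/3}$ satisfies $\mu=\sigma^2Q^2/2$ and $\dot\theta=\mu Q$, so $\mathcal E(Q+\eta)=O(\eta)$ as $\eta\downarrow0$. For fixed $\eta$, the function $Q+\eta$ is an almost everywhere limit of Lipschitz functions that have the prescribed end values and are uniformly bounded away from $0$ and $\infty$. Dominated convergence concludes the proof.
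\end{proof}

\section{The recursion and branching random walk estimates}\label{sec:comparison}

Let $U_k(y)$ be the probability that an individual of generation $k$ located at $f_k-y$ has a descendant of generation $n$ in $[f_n,\infty)$. This is a non-increasing function of $y$, and
\[
 U_n(y)=\mathbf 1_{\{y\le0\}},\qquad U_0(y)=\P(M_n\ge f_n+y).
\]
(The maximum $M_n$ is attained: as $\theta$ is positive and non-decreasing, $\sum_{|u|=k}e^{\theta_tV(u)}$ is a.s.\ finite, by induction on $k$.) By the branching property,
\begin{equation}\label{eqn:recursion}
 U_k(y)=\E\Big[1-\prod_{\ell\in L_{t'}}\big(1-U_{k+1}(y+d_k-\ell)\big)\Big].
\end{equation}
We combine this with the elementary bounds, valid for $x_i\in[0,1]$ with sum $\Sigma<\infty$,
\begin{equation}\label{eqn:bonferroni}
 \Sigma-\tfrac12\Sigma^2\le1-e^{-\Sigma}\le1-\prod_i(1-x_i)\le\Sigma .
\end{equation}
In particular $U_k\le\min(1,T_kU_{k+1})$.

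\subsection{An upper bound by a supersolution}

\begin{lemma}\label{lem:upper}
For every $l\ge0$, we have $U_0(lN)\le\exp(-\theta_0lN+o(N))$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$ and let $\alpha=\alpha_1+\epsilon$. Take $\delta>0$ so small that $\Ai(z)+\delta z>0$ on $[\alpha,\infty)$. Extend this function to a smooth positive function $\phi$ on $\R$, equal to $-z$ near $-\infty$. Then $\phi(z)\ge c(1+|z|)$, and $\zeta(z):=\phi''(z)/\phi(z)$ is bounded in absolute value by some $B$. By \eqref{eqn:airy}, $\zeta(z)\le z$ for $z\ge\alpha$. Take $q$ and $\beta_k$ from Lemma~\ref{lem:scale}, and let $n$ be large.

Suppose first that $y\ge0$ or $r_k=0$. Then $r_k(\zeta(z)-z)\le0$. Lemma~\ref{lem:step}, the inequality $1+x\le e^x$ and \eqref{eqn:beta} give
\begin{equation}\label{eqn:super}
 T_kW_{k+1}(y)\le W_k(y)\exp\Big(\frac{\lambda_k\zeta(z)-h_k(z)+o(1)}{N^2}\Big)\le e^{\beta_k/N^2}W_k(y).
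\end{equation}

Suppose now that $y<0$ and $r_k>0$. By Proposition~\ref{prop:path}, the Lipschitz function $K$ vanishes somewhere in $[t,t']$. Hence $nK_t\ge-C$, and
\begin{equation}\label{eqn:trivial}
 W_k(y)\ge c\ge c\,U_k(y).
\end{equation}

As $K_1=0$, we also have $W_n\ge c\,U_n$ everywhere. We now use $U_k\le T_kU_{k+1}$ and \eqref{eqn:super} in the first case, and \eqref{eqn:trivial} in the second. Backward induction gives
\[
 c\,U_k\le\exp\Big(N^{-2}\sum_{j=k}^{n-1}\beta_j\Big)W_k\qquad\text{for all }k\le n.
\]
In particular $c\,U_0(lN)\le e^{(C_0\epsilon-\theta_0l)N}\phi(\alpha+q_0l)$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{A lower bound by a subsolution}

\begin{lemma}\label{lem:lower}
For every $l\ge0$, uniformly in $k\le N$, we have $U_k(lN)\ge\exp(nK_{k/n}-\theta_0lN-o(N))$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$ and let $\alpha=\alpha_1-\epsilon$. Take $\delta>0$ so small that $\Ai(\alpha)-\delta\alpha<0$. Let $\phi$ be a smooth function equal to $\Ai(z)-\delta z$ on $[\alpha,\infty)$, negative on $(-\infty,\alpha]$ and constant near $-\infty$. Then $\phi$ is bounded above, $\phi(0)>0$, and $\{\phi>0\}\subset(\alpha,B)$ for some $B\ge4$. Take $q$ and $\beta_k$ from Lemma~\ref{lem:scale}, with
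\[
 q_0=\frac{-\alpha}{l+\epsilon}\qquad\text{and}\qquad q_1=\frac{B-\alpha}\epsilon .
\]
We claim that for all large $n$, all $k\le n$ and all $y\in\R$,
\begin{equation}\label{eqn:sub}
 U_k(y-\epsilon N)\ge A_kW_k(y),\qquad\text{where } A_k=\frac1n\exp\Big(-N^{-2}\sum_{j=k}^{n-1}\beta_j\Big).
\end{equation}
There is nothing to prove unless $\phi(z)>0$. We may therefore assume that $|z|\le B$ and $y>0$, and thus that $G_k(y)\le1$.

For $k=n$, the choice of $q_1$ forces $y<\epsilon N$. The left side of \eqref{eqn:sub} is then $1$, and the right side is at most $C/n$.

Assume \eqref{eqn:sub} at generation $k+1$, and let $\Sigma=A_{k+1}\sum_{\ell\in L_{t'}}\big(W_{k+1}(y+d_k-\ell)\big)_+$. By \eqref{eqn:recursion} and \eqref{eqn:bonferroni},
\[
 U_k(y-\epsilon N)\ge\E\,\Sigma-\tfrac12\E\,\Sigma^2\ge A_{k+1}T_kW_{k+1}(y)-\tfrac12\E\,\Sigma^2 .
\]
By \eqref{eqn:G}, $\Sigma\le CA_{k+1}G_k(y)\sum_{\ell\in L_{t'}}e^{\theta_{t'}\ell}$. Since $A_{k+1}G_k(y)\le1/n$, assumption \eqref{eqn:moment} gives $\E\,\Sigma^2\le CA_{k+1}G_k(y)/n$. We apply Lemma~\ref{lem:step}, in which $z$ is now bounded, then \eqref{eqn:airy}, and then \eqref{eqn:beta} with $\zeta=z$:
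\begin{align*}
 \frac{U_k(y-\epsilon N)}{A_{k+1}G_k(y)}
 &\ge\phi(z)+\frac{(\lambda_kz-h_k(z))\phi(z)+\lambda_k\delta z^2-o(1)}{N^2}\\
 &\ge\Big(1-\frac{\beta_k-\epsilon/2}{N^2}\Big)\phi(z)+\frac{\frac\epsilon2\phi(z)+\lambda_k\delta z^2-o(1)}{N^2}.
\end{align*}
As $\phi(0)>0$ and $\lambda_k\ge c$, the quantity $\frac\epsilon2\phi(z)+\lambda_k\delta z^2$ is bounded away from $0$ on $\{\phi>0\}$. So for large $n$ the last fraction is positive. As $\beta_k$ is bounded, the preceding term is at least $e^{-\beta_k/N^2}\phi(z)$ for large $n$. This proves \eqref{eqn:sub}.

Finally, take $y=(l+\epsilon)N$ and $k\le N$. Uniformly in such $k$, we have $\theta_t\to\theta_0$, and $z\to0$ by the choice of $q_0$. Hence \eqref{eqn:sub} yields
\[
 U_k(lN)\ge\exp\big(nK_t-\theta_0(l+\epsilon)N-C_0\epsilon N-o(N)\big),
\]
and $\epsilon$ is arbitrary.
\end{proof}

\section{Properties of the optimal path}\label{sec:path}

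\begin{proof}[Proof of Proposition~\ref{prop:path}]
\emph{Part 1.} Since $\kappa_t^*$ is non-decreasing, $\theta\ge0$. Let $s,t\in[0,1)$ be such that either $s<t$, or $t<s$ and $K<0$ on $[t,s]$. We claim that $\theta_s\le\theta_t$. If not, choose $\theta_t<c_1<c_2<\theta_s$, and for small $h>0$ set
\[
 b=a-\frac h{c_2}\mathbf 1_{[s,s+h)}+\frac h{c_1}\mathbf 1_{[t,t+h)} .
\]
Recall that $a$ is right-continuous and that $\partial_a\kappa^*$ is continuous on the open set $D^*$. So $\kappa_r^*(b_r)-\kappa_r^*(a_r)$ is at most $-h$ for $r\in[s,s+h)$, and at most $h$ for $r\in[t,t+h)$. If $s<t$, then $K^*(b)\le K$. If $t<s$, then $K^*(b)\le K$ outside $[t,s+h]$, and $K^*(b)\le K+h^2<0$ on this interval. In both cases $b$ is admissible and $\int b>\int a$, a contradiction.

By the claim and continuity, $\theta$ is non-decreasing, and constant on every interval where $K<0$. Moreover $K_1=0$, since otherwise $a+h\mathbf 1_{[1-h,1]}$ would be admissible for small $h>0$.

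By \eqref{eqn:breeding}, for each $t$ there is an $x$ with $m:=\E\#\{\ell\in L_t:\ell\ge x\}>1$, and then $\kappa_t^*(x)\le-\log m<0$. Whenever $\theta_t=0$, the point $a_t$ minimises the convex function $\kappa_t^*$, so $\kappa_t^*(a_t)<0$. Suppose that $\theta_0=0$. Then $K<0$ on an interval $(0,\tau)$ with $K_\tau=0$. On this interval $\theta$ is constant, hence zero, which gives $K_\tau<0$. This contradiction shows that $\theta$ is positive.

\emph{Parts 2 and 3.} The function $\kappa_t$ is convex and, by Fatou's lemma, lower semicontinuous. Legendre duality at $\theta_t=\partial_a\kappa_t^*(a_t)>0$ gives $\kappa_t(\theta_t)=\theta_ta_t-\kappa_t^*(a_t)<\infty$. So $\theta_t$ attains the supremum defining $\kappa_t^*(a_t)$, and $a_t=\partial_\theta\kappa_t(\theta_t)$.

For some $h_0>0$, the set $\{(t,\theta_t+h):t\in[0,1],|h|\le h_0\}$ is a compact subset of $D$. Hence $t\mapsto\kappa_t(\theta_t+h)$ is Lipschitz, uniformly in $|h|\le h_0$, and
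\[
 \log\E\,e^{hX_t}=\kappa_t(\theta_t+h)-\kappa_t(\theta_t)=ha_t+O(h^2).
\]
The first equality gives the mean and variance of $X_t$, the continuity statements and the bound on third moments. The second gives $h|a_t-a_s|\le C|t-s|+Ch^2$, and we take $h=h_0|t-s|^{1/2}$ to get the H\"older bound. Finally, if $\sigma_t=0$, then all points of $L_t$ equal $a_t$, so $\kappa_t^*=+\infty$ on $(a_t,\infty)$. This is impossible because $D^*$ is open.
\end{proof}

\section{Maximal displacement}\label{sec:max}

\subsection{Concentration}

We first raise the bound of Lemma~\ref{lem:lower} to a constant. This is possible because, near time $0$, the population grows strictly faster than $e^{-nK_t}$.

\begin{lemma}\label{lem:constant}
There exists $p_*>0$ with the following property. For every $\epsilon\in(0,1)$ there is $\eta>0$ such that $U_k(-\epsilon N)\ge p_*$ for all large $n$ and all $k\le\eta N$.
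\end{lemma}

\begin{proof}
Let $\gamma_0=-\kappa_0^*(a_0)$, which is non-negative because $K\le0$. For $R\ge1$, let $Z_t=\#\{\ell\in L_t:\ell>-R\}$. By \eqref{eqn:tilt},
\[
 \E\,Z_t=\E\big[e^{\kappa_t(\theta_t)-\theta_tX_t}\mathbf 1_{\{X_t>-R\}}\big].
\]
As $\sigma_0>0$, Jensen's inequality $\E\,e^{\kappa_0(\theta_0)-\theta_0X_0}>e^{\gamma_0}$ is strict. We can thus fix $R$ and $\gamma>\gamma_0$ with $\E\,Z_0>e^\gamma$. Since $X_t\to X_0$ in law, $\liminf_{t\to0}\E\,Z_t>e^\gamma$. Also $\sup_t\E\,Z_t^2<\infty$ by \eqref{eqn:moment}.

Let $R'=R+\sup_{n,k}|d_k|$. For $0\le x\le U_{k+1}(y)$, \eqref{eqn:recursion} and \eqref{eqn:bonferroni} give
\[
 U_k(y-R')\ge\E\big[1-(1-x)^{Z_{t'}}\big]\ge x\,\E\,Z_{t'}-\tfrac12x^2\,\E\,Z_{t'}^2 .
\]
Take $x=\min(p_*,U_{k+1}(y))$ with $p_*$ small enough. For large $n$, all $k<N$ and all $y$, we get
\[
 U_k(y-R')\ge\min\big(p_*,e^\gamma U_{k+1}(y)\big).
\]
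We iterate this from generation $j=\lfloor\epsilon N/R'\rfloor$, at which Lemma~\ref{lem:lower} gives $U_j(0)\ge e^{-\gamma_0j-o(N)}$. For $k\le j$,
\[
 U_k(-\epsilon N)\ge U_k(-(j-k)R')\ge\min\big(p_*,e^{(\gamma-\gamma_0)j-\gamma k-o(N)}\big).
\]
The lemma follows with $\eta=\epsilon(\gamma-\gamma_0)/(2\gamma R')$.
\end{proof}

\begin{lemma}\label{lem:deviation}
For every $\epsilon\in(0,1)$ there is $\eta>0$ such that, for all large $n$ and all $k\le\eta N$,
\[
 \P(M_n<f_n-\epsilon N)\le(1-\rho p_*)^k+\P\big(Y_1+\dots+Y_k>\epsilon N/4\big),
\]
where the $Y_j$ are independent and $Y_j$ has the law of $(\max L_{j/n})_-$.
\end{lemma}

\begin{proof}
Let $u_0$ be the ancestor, and let $u_j$ be a rightmost child of $u_{j-1}$. The point processes of $u_0,\dots,u_{k-1}$ are independent, with laws $\calL_{1/n},\dots,\calL_{k/n}$. Set $Y_j=(V(u_j)-V(u_{j-1}))_-$. Let $J$ be the set of $j\le k$ such that $u_{j-1}$ has a child other than $u_j$ with displacement at least $p$, and select one such child for each $j\in J$. The events $\{j\in J\}$ are independent, each of probability at least $\rho$.

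Condition on these $k$ point processes, and suppose that $Y_1+\dots+Y_k\le\epsilon N/4$. The selected child of generation $j$ is then at some $x\ge p-\epsilon N/4$. It has a descendant of generation $n$ in $[f_n-\epsilon N,\infty)$ with probability $U_j(f_j-x-\epsilon N)$. Since $|f_j|\le Cj$, this is at least $U_j(-\epsilon N/2)\ge p_*$ when $\eta$ is small and $n$ is large. The selected children have independent subtrees, so they all fail with probability at most $(1-p_*)^{\#J}$. Finally, $\E(1-p_*)^{\#J}\le(1-\rho p_*)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The probability in \eqref{eqn:tail} is $U_0(lN)$. So \eqref{eqn:tail} follows from Lemma~\ref{lem:upper} and the case $k=0$ of Lemma~\ref{lem:lower}. It also bounds the upper deviations in the other two assertions, and it remains to estimate $\P(M_n<f_n-\epsilon N)$ for $\epsilon\in(0,1)$.

Under \eqref{eqn:tight}, we let $n\to\infty$ and then $k\to\infty$ in Lemma~\ref{lem:deviation}, which shows that this probability tends to $0$. Under \eqref{eqn:left}, Markov's inequality bounds the last term in that lemma by $C^ke^{-\nu\epsilon N/4}$. Taking $k=\lfloor\eta'N\rfloor$ with $\eta'>0$ small, both terms are at most $e^{-cN}$ for large $n$. This proves \eqref{eqn:concentration}.
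\end{proof}

\subsection{The role of the left tail}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
In a constant environment, Jensen's inequality shows that the optimal profile is the constant $v^*$ with $\kappa^*(v^*)=0$. So $\theta$ is constant, $\kappa(\theta)=\theta v^*$, $K\equiv0$ and $l^*=0$.

Let $S=\sum_{\ell\in L}e^{\theta(\ell-v^*)}$, where $L$ is the first generation. Given $L$, the sum $\sum_{|u|=n}e^{\theta(V(u)-nv^*)}$ has mean $S$, so $\P(M_n>nv^*-N\mid L)\le Se^{\theta N}$. Consequently,
\[
 \P(M_n\le nv^*-N)\ge\tfrac12\,\P\big(S\le\tfrac12e^{-\theta N}\big).
\]
If \eqref{eqn:concentration} holds, it follows that $\P(S\le e^{-x})\le e^{-cx}$ for large $x$. For small $h>0$ we have $\kappa(\theta-h)<\infty$, hence $\E[S\mathbf 1_{\{\max L\le-x\}}]\le Ce^{-hx}$. Therefore
\[
 \P(\max L\le-x)\le\P(S\le e^{-hx/2})+Ce^{-hx/2}
\]
decays exponentially, which is \eqref{eqn:left}.

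For the example, let $Y\ge0$ have no finite exponential moment, and let $\Gamma$ be a standard Gaussian variable. Toss an independent fair coin to choose between $L=\{-Y\}$ and $L=\{\Gamma,\Gamma-1,\Gamma-2,\dots\}$. Then \eqref{eqn:left} fails, while \eqref{eqn:breeding} and \eqref{eqn:moment} hold. Moreover,
\[
 e^{\kappa(\theta)}=\frac12\,\E\,e^{-\theta Y}+\frac{e^{\theta^2/2}}{2(1-e^{-\theta})}
\]
is finite exactly when $\theta>0$, and $\kappa'$ is a diffeomorphism from $(0,\infty)$ onto $\R$. Thus $D=[0,1]\times(0,\infty)$, $D^*=[0,1]\times\R$, and both $\kappa$ and $\kappa^*$ are smooth. The function $\kappa^*$ increases from $-\infty$ to $+\infty$, and its zero is the optimal profile. As $\dot\theta\equiv0$ and $\{K=0\}=[0,1]$, the two Riemann-integrability hypotheses of \cite{Mal15} hold as well.
\end{proof}

\appendix
\section{Notation}

\begin{itemize}
\item \emph{Optimal path:} $a$ is the speed profile, $\theta$ the tilt and $K=K^*(a)$. The tilted step $X_t$ has variance $\sigma_t^2$.
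\item \emph{Recursion:} $f_k$ is the reference curve and $d_k$ its increment. The function $U_k(y)$ is the probability of reaching $f_n$ from $f_k-y$, and $T_k$ is the linearised recursion.
\item \emph{Test functions:} $W_k=G_k\,\phi(z)$, with spatial scale $N/q_t$. The loss allowed at generation $k$ is $\beta_k/N^2$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AbS64} M.~Abramowitz and I.~A. Stegun. \emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.

\bibitem{ABR09} L.~Addario-Berry and B.~Reed. Minima in branching random walks. \emph{Ann. Probab.}, 37:1044--1079, 2009.

\bibitem{Aid13} E.~A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.}, 41:1362--1426, 2013.

\bibitem{BeG11} J.~B\'erard and J.-B. Gou\'er\'e. Survival probability of the branching random walk killed below a linear boundary. \emph{Electron. J. Probab.}, 16:396--418, 2011. arXiv:0911.3755.

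\bibitem{Big76} J.~D. Biggins. The first- and last-birth problems for a multitype age-dependent branching process. \emph{Adv. Appl. Probab.}, 8:446--459, 1976.

\bibitem{ChH20} X.~Chen and H.~He. Lower deviation and moderate deviation probabilities for maximum of a branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:2507--2539, 2020. arXiv:1807.08263.

\bibitem{EFW21} A.~Elvey Price, W.~Fang and M.~Wallner. Compacted binary trees admit a stretched exponential. \emph{J. Combin. Theory Ser. A}, 177:105306, 2021. arXiv:1908.11181.

\bibitem{FaZ11} M.~Fang and O.~Zeitouni. Branching random walks in time inhomogeneous environments. \emph{Electron. J. Probab.}, 17:1--18, 2012. arXiv:1112.1113.

\bibitem{FaZ12} M.~Fang and O.~Zeitouni. Slowdown for time inhomogeneous branching Brownian motion. \emph{J. Stat. Phys.}, 149:1--9, 2012. arXiv:1205.1769.

\bibitem{Ham74} J.~M. Hammersley. Postulates for subadditive processes. \emph{Ann. Probab.}, 2:652--680, 1974.

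\bibitem{HuS09} Y.~Hu and Z.~Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann. Probab.}, 37:742--789, 2009.

\bibitem{Kin75} J.~F.~C. Kingman. The first birth problem for an age-dependent branching process. \emph{Ann. Probab.}, 3:790--801, 1975.

\bibitem{MaZ16} P.~Maillard and O.~Zeitouni. Slowdown in branching Brownian motion with inhomogeneous variance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52:1144--1160, 2016. arXiv:1307.3583.

\bibitem{Mal15} B.~Mallein. Maximal displacement of a branching random walk in time-inhomogeneous environment. \emph{Stochastic Process. Appl.}, 125:3958--4019, 2015. Statements and numbering are quoted from arXiv:1307.4496.

\bibitem{NRR15} J.~Nolen, J.-M. Roquejoffre and L.~Ryzhik. Power-like delay in time inhomogeneous Fisher--KPP equations. \emph{Comm. Partial Differential Equations}, 40:475--505, 2015.

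\end{thebibliography}

\end{document}
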